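\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\diverg}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Aa}{\mathcal A_{\rm app}}

\numberwithin{equation}{section}

\begin{document}
\thispagestyle{empty}
\begin{center}
\fontsize{18}{21}\selectfont
\textbf{A Short Proof of the Semiclassical Expansion\\ for the Maxwell--Dirac System}
\end{center}
\vskip 0.5cm
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm
\begin{center}
\textbf{Abstract}
\end{center}
\emph{We give a short proof of the WKB theorem of Sparber and Markowich for Maxwell--Dirac fields of size $O(\sqrt\e)$. A change of gauge makes all profile equations explicitly solvable, and one Gronwall argument yields exact solutions up to any time before the first caustic. The original statement needs a correction of signs and of initial conditions. We show by examples that the latter is unavoidable, and we also treat the uncorrected initial conditions.}

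\medskip
\textbf{AMS subject classification:} 81Q20, 35Q41, 35B25, 35C20
\vskip 0.8cm

\section{Introduction and Scaling}

In semiclassical scaling and without external fields, the \emph{Maxwell--Dirac system} (MD) for a spinor $\psi^\e(t,x)\in\mathbb C^4$, $x\in\mathbb R^3$, and real potentials $V^\e$, $A^\e=(A^\e_1,A^\e_2,A^\e_3)$ reads
\begin{equation}\label{md}
\left\{
\begin{aligned}
& i\e\partial_t\psi^\e=\alpha\cdot(-i\e\nabla-A^\e)\psi^\e+\beta\psi^\e+V^\e\psi^\e,\\
& \Box V^\e=|\psi^\e|^2,\qquad \Box A^\e_k=\langle\psi^\e,\alpha^k\psi^\e\rangle,\quad k=1,2,3.
\end{aligned}
\right.
\end{equation}
Here $\Box=\partial_t^2-\Delta$ and, in terms of the Pauli matrices $\sigma^k$,
\[
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\alpha^k=\begin{pmatrix}0&\sigma^k\\ \sigma^k&0\end{pmatrix}.
\]
These four matrices are hermitian, anticommute, and have square one. We are concerned with the \emph{weakly nonlinear regime}
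\begin{equation}\label{scal}
\psi^\e=\sqrt\e\,\Phi,\qquad (V^\e,-A^\e)=\e\cA,\qquad \Phi,\ \cA=O(1).
\end{equation}

Local solvability for fixed $\e$ goes back to Gross \cite{Gro}. The limit $\e\to0$ in the regime \eqref{scal} was studied by Sparber and Markowich. Their main result \cite[Theorems 5.4 and 6.1]{SM} is that polarized oscillatory data lead, on a time interval independent of $\e$, to a smooth solution with a complete expansion
\begin{equation}\label{ex}
\psi^\e(t,x)\sim\sqrt\e\,\sum_{j\ge0}\e^{j/2}u_j\big(t,x,\phi(t,x)/\e\big),
\end{equation}
where the $u_j(t,x,\theta)$ are $2\pi$-periodic in $\theta$. The result is restated and examined numerically in \cite{HJMSZ}, but we know of no second proof. For geometrical optics of gauge fields in other scalings see \cite{Je}, \cite{Sa1}, and for the semiclassical limit of the Klein--Gordon--Maxwell system see \cite{Sa2}.

The argument of \cite{SM} has several layers. The wave equations are rewritten as $5\times5$ systems, to which a theorem of elliptic geometrical optics is applied. The transport operator is computed from the spectral projectors of the Dirac symbol. The term $u_0$ is obtained from a nonlinear nonlocal system by Picard iteration, and the other $u_j$ from its linearization. Finally, stability is referred to a modification of the proof of Donnat and Rauch \cite{DoRa}.

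Our proof rests on the fact that all oscillations in \eqref{ex} travel along the same rays, and that only the component of the mean potential \emph{along these rays} acts on the polarized amplitudes. A gauge transformation removes this component, to all orders at once. After that, every term of the expansion, the first included, is found by algebra, integration along straight lines and Kirchhoff's formula. No existence theory for profile equations is needed, and no time is lost before the caustic. The transport operator comes from one anticommutator, and stability is proved directly in lemma \ref{stab}.

\emph{The theorem is not true exactly as printed in} \cite{SM}, and two corrections are needed. (We refer to the arXiv text; we have not seen the journal version or any erratum to it.)

The first concerns signs. With $\lambda(\xi)=\sqrt{1+|\xi|^2}$, let $\Pi_\pm(\xi)$ be the spectral projectors of $\alpha\cdot\xi+\beta$ for the eigenvalues $\pm\lambda(\xi)$. Then the phase must solve $\partial_t\phi+\lambda(\nabla\phi)=0$, and the coefficient of $e^{\pm i\theta}$ is polarized by $\Pi_\pm(\pm\nabla\phi)$. These are the signs already used in \cite[\S3.1]{HJMSZ}.

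The second concerns the initial conditions. The equations themselves determine the non-polarized part of each $u_j$ and the oscillating part of the potentials, also at $t=0$. In \cite{SM} both are required to vanish initially, and then an expansion \eqref{ex} need not exist (proposition \ref{cex}). We therefore prove the following, in theorems \ref{th1} and \ref{th2}.
\begin{itemize}
\item If these two parts are given the initial values dictated by the equations, then \eqref{ex} holds to all orders in $C^\infty$. This changes $\psi^\e|_{t=0}$ by $O(\e^{3/2})$ and the Cauchy data of the potentials by $O(\e^2)$. The latter remain zero if only electrons, or only positrons, are present.
\item If the initial conditions of \cite{SM} are left unchanged, the smooth solution still exists on the same time interval, and \eqref{ex} holds with an error $O(\e^{3/2})$ in every semiclassical Sobolev norm. An $L^2$-bound of this type is stated in \cite[\S3.1]{HJMSZ}, with a reference to \cite{SM}.
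\end{itemize}
The amplitudes may be large, both species may be present, and the initial phase may have critical points. As in the theorems of \cite{SM}, we treat \eqref{md} as a Cauchy problem and impose no constraint equations on the data.

Several ingredients are borrowed. Projectors, partial inverses, Borel summation and prepared data are standard in nonlinear geometrical optics \cite{DoRa}, \cite{CMS}, and so are energy estimates with the derivatives $\e\partial_x$ \cite{Gu}. The use of the Clifford relations in the linear WKB-method is classical \cite{RK}. For weakly nonlinear Schr\"odinger equations it is well known that the leading nonlinear effect is an explicit phase shift, see \cite{Ca}, and it is noted in \cite{HJMSZ} that the nonlinear coefficient in the leading MD transport equation is purely imaginary. Our gauge transformation extends this observation to the whole hierarchy. Strichartz inequalities are used in \cite{Sa1}, as they are here, to justify an approximation of low order.

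Section 2 fixes the notation and lists the classical facts we use. In section 3 we derive the profile equations, and in section 4 we solve them. Section 5 passes to exact solutions and completes the proof. Section 6 contains the counterexamples.

\section{Preliminaries}

For $b=(b^0,b')$ and $c=(c^0,c')$ in $\mathbb R^{1+3}$ put
\[
\gamma(b):=\beta(b^0+\alpha\cdot b'),\qquad \eta(b,c):=b^0c^0-b'\cdot c'.
\]
The anticommutation rules say that
\begin{equation}\label{cl}
\gamma(b)\gamma(c)+\gamma(c)\gamma(b)=2\eta(b,c).
\end{equation}
Let $d:=(\partial_t,\nabla)$, $D:=\beta(\partial_t+\alpha\cdot\nabla)$ and $J(\Phi):=(|\Phi|^2,-\langle\Phi,\alpha\Phi\rangle)\in\mathbb R^{1+3}$. In the variables \eqref{scal}, the MD system becomes
\begin{equation}\label{sys}
\big(iD-\e^{-1}-\gamma(\cA)\big)\Phi=0,\qquad \Box\cA=J(\Phi).
\end{equation}
We work on a slab $\Omega=[0,T]\times\mathbb R^3$. All Cauchy data for \eqref{sys}, and all terms of their expansions, are smooth and supported in a fixed ball $|x|\le r$. The symbol $O(\cdot)$ refers to $\e\to0$ and is uniform in $t\in[0,T]$.

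\begin{definition}
A \emph{profile} is a smooth function $f(t,x,\theta)$ on $\Omega\times\mathbb S^1$ which vanishes for $|x|\ge r+t$. Its mean in $\theta$ is denoted by $\underline f$, and $f^*:=f-\underline f$ is its oscillating part. We write $f^\e\sim\sum\e^{j/2}f_j$ if, for each $n$, every derivative of $f^\e-\sum_{j<n}\e^{j/2}f_j$ is uniformly $O(\e^{n/2})$. The notation $f^\e\sim g^\e$ means $f^\e-g^\e\sim0$.
\end{definition}

By Borel's lemma, every formal series of profiles has an asymptotic sum $f^\e=\sum\zeta(\e/\e_j)\e^{j/2}f_j$, where $\zeta$ is a cutoff equal to one near $0$ and $\e_j\to0$ fast enough.

The coefficients can be recovered after a phase is substituted. Namely, if $f^\e(y,\theta)\sim\sum\e^{j/2}f_j(y,\theta)$ and the real function $\varphi(y)$ has no critical points, then
\begin{equation}\label{id}
\sup_y|f^\e(y,\varphi(y)/\e)|=O(\e^{n/2})\quad\Longrightarrow\quad f_j=0\ \text{ for } j<n.
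\end{equation}
Indeed, every $(y,\theta)$ is a limit of points $(y_\e,\varphi(y_\e)/\e \bmod 2\pi)$.

We need three linear estimates, for smooth functions with compact support in $x$. If $\cA$ is real, then $\beta$, $\alpha^k$ and $\beta\gamma(\cA)$ are hermitian, and integration by parts gives
\begin{equation}\label{charge}
\|f(t)\|_{L^2}\le\|f(0)\|_{L^2}+\int_0^t\big\|(iD-\e^{-1}-\gamma(\cA))f\big\|_{L^2}\,d\tau .
\end{equation}
Next, let $M_t$ be the mean over spheres of radius $t$. Kirchhoff's formula
\[
g(t)=\partial_t\big(tM_t\,g(0)\big)+tM_t\,\partial_tg(0)+\int_0^t(t-\tau)M_{t-\tau}\Box g(\tau)\,d\tau
\]
shows that
\begin{equation}\label{kir}
\sup_\Omega|g|\le C\Big(\|g(0)\|_{L^\infty}+\|dg(0)\|_{L^\infty}+\sup_\Omega|\Box g|\Big).
\end{equation}
By a classical theorem of Strichartz \cite{St} and Littman \cite{Li}, $M_1$ is bounded from $L^{4/3}(\mathbb R^3)$ to $L^4(\mathbb R^3)$. By scaling, $tM_t$ has norm $Ct^{-1/2}$, which is integrable. Hence
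\begin{equation}\label{str}
\|g(t)\|_{L^4}\le C\sup_{\tau\le t}\|\Box g(\tau)\|_{L^{4/3}}\qquad\text{if } g(0)=\partial_tg(0)=0.
\end{equation}
This last estimate is essential only for the uncorrected initial conditions, see remark \ref{elem}.

Finally, we recall the local theory for fixed $\e$. The free Dirac group and $tM_t$ are bounded on $H^s$, the nonlinearities in \eqref{sys} are quadratic, and $\|fg\|_{H^s}\le C(\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s})$. So \eqref{sys} has a unique local smooth solution, which continues as long as $\Phi$ and $\cA$ stay bounded. By finite speed of propagation it vanishes for $|x|\ge r+t$.

\section{The Eikonal Equation and the Profile Equations}

Given $\phi_I\in C^\infty(\mathbb R^3;\mathbb R)$, let $T>0$ be \emph{any} time such that
\begin{equation}\label{eik}
\partial_t\phi+\lambda(\nabla\phi)=0,\qquad \phi|_{t=0}=\phi_I,
\end{equation}
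has a smooth solution on $\Omega$. Under the hypothesis $\|\nabla^2\phi_I\|\le C_0$ of \cite{SM}, every $T<1/C_0$ will do. Indeed, put $\xi=\nabla\phi_I(y)$. Since $\|\nabla^2\lambda\|\le1$, the map $y\mapsto x=y+t\xi/\lambda(\xi)$ is the identity plus a contraction, hence a diffeomorphism. The function $\phi(t,x):=\phi_I(y)-t/\lambda(\xi)$ then satisfies $d\phi=(-\lambda(\xi),\xi)$.

With the group velocity $\omega:=\nabla\phi/\lambda(\nabla\phi)$ we define
\[
K:=\gamma(d\phi),\qquad X:=\eta(d\phi,d)=-\lambda(\nabla\phi)(\partial_t+\omega\cdot\nabla),\qquad L:=2X+(\Box\phi).
\]
Equations $Xf=g$ and $Lf=g$ are linear ordinary differential equations along the rays, and are solved on all of $\Omega$ by quadrature. Since $|\omega|<1$, the solution is a profile whenever $g$ is a profile and $f|_{t=0}$ is smooth and supported in $|x|\le r$. From $\eta(d\phi,d\phi)=1$, \eqref{cl} and the product rule we get the two basic identities
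\begin{equation}\label{key}
K^2=1,\qquad DK+KD=L.
\end{equation}

Consider now the \emph{WKB-ansatz}
\begin{equation}\label{an}
\left\{
\begin{aligned}
U&=u^\e(t,x,\phi/\e),& u^\e&\sim u:=\textstyle\sum_{j\ge0}\e^{j/2}u_j,\\
\Aa&=a^\e(t,x,\phi/\e),& a^\e&\sim a:=\textstyle\sum_{j\ge0}\e^{j/2}a_j,
\end{aligned}
\right.
\end{equation}
where $u^\e$, $a^\e$ are Borel sums of profiles with values in $\mathbb C^4$ and $\mathbb R^{1+3}$. By the chain rule and \eqref{id}, we have
\begin{equation}\label{res}
\big(iD-\e^{-1}-\gamma(\Aa)\big)U\sim0,\qquad \Box\Aa\sim J(U)
\end{equation}
if and only if the formal series $u$, $a$ satisfy the \emph{profile equations}
\begin{equation}\label{pe}
\left\{
\begin{aligned}
&\cE u=\e\big(iD-\gamma(a)\big)u,\qquad \cE:=1-iK\partial_\theta,\\
&\big(\partial_\theta^2+\e L\partial_\theta+\e^2\Box\big)a=\e^2J(u).
\end{aligned}
\right.
\end{equation}

On the harmonic $e^{im\theta}$ the operator $\cE$ is the matrix $1+mK$. Define $P$ and $Q$ on this harmonic by
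\[
P=\frac{1-mK}2,\quad Q=\frac{1+mK}4\quad(|m|=1),\qquad
P=0,\quad Q=\frac{1-mK}{1-m^2}\quad(|m|\ne1).
\]
Both operators map profiles to profiles. Since $K^2=1$, $P$ is a projector, $P\cE=\cE P=PQ=0$ and $Q\cE=\cE Q=1-P$. Therefore
\begin{equation}\label{split}
\cE w=f\quad\Longleftrightarrow\quad (1-P)w=Qf\ \text{ and }\ Pf=0.
\end{equation}
Elements of $\ker\cE$, which is the range of $P$, are called \emph{polarized}. As $\beta(1+mK)=\alpha\cdot(m\nabla\phi)+\beta-m\lambda(\nabla\phi)$, the orthogonal projector onto this space is
\[
\mathbb P\Big(\sum_m f^{(m)}e^{im\theta}\Big)=\Pi_+(\nabla\phi)f^{(1)}e^{i\theta}+\Pi_-(-\nabla\phi)f^{(-1)}e^{-i\theta}.
\]
The two terms describe electrons and positrons. We use $\mathbb P$ only to state initial conditions in the form of \cite{SM}. For calculations the oblique projector $P$ is more convenient.

\begin{lemma}\label{alg}
The operator $L$ commutes with $P$, and for every $b=b(t,x)\in\mathbb R^{1+3}$,
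\[
PDP=\tfrac12KLP,\qquad P\gamma(b)P=\eta(b,d\phi)\,KP.
\]
\end{lemma}

\begin{proof}
Let $G$ be $D$ or $\gamma(b)$. Then $G':=GK+KG$ equals $L$ or $2\eta(b,d\phi)$, respectively. Since $K^2=1$, $G'$ commutes with $K$, hence with $P$. On the harmonics $m=\pm1$ we have $KP=PK=-mP$, so that $G'P=PG'P=-2mPGP=2KPGP$. Now multiply by $K/2$.
\end{proof}

\section{Change of Gauge and Linear Transport along Rays}

Given a formal series $a$, define the real series $S=\sum\e^{j/2}S_j(t,x)$ by $XS=-\eta(\underline a,d\phi)$, $S|_{t=0}=0$, and put
\[
u=e^{iS}w,\qquad b=a+dS.
\]
Here $e^{iS}=e^{iS_0}\exp(i(S-S_0))$ is expanded in powers of $\sqrt\e$. Then $J(u)=J(w)$, and the first equation of \eqref{pe} becomes $\cE w=\e(iD-\gamma(b))w$. By the choice of $S$ we have $\eta(\underline b,d\phi)=0$, so lemma \ref{alg} gives
\begin{equation}\label{gauge}
P\gamma(\underline b)P=0 .
\end{equation}
Write $p=Pw$ and $q=(1-P)w$. We split the Dirac equation by \eqref{split}, using lemma \ref{alg}, \eqref{gauge} and $b^*=a^*$. We also split the wave equation into its mean and its oscillating part, on which $\partial_\theta^2$ is invertible. Thus, for a polarized series $\chi=\sum\e^{j/2}\chi_j(x,\theta)$, the equations \eqref{pe} with the initial conditions
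\begin{equation}\label{ic}
\mathbb Pu|_{t=0}=\chi,\qquad \underline a|_{t=0}=\partial_t\underline a|_{t=0}=0
\end{equation}
are equivalent to
\begin{align}
q&=\e\,Q\big(iD-\gamma(b)\big)w,\label{r1}\\
a^*&=\e\,\partial_\theta^{-2}\big(\e J(w)^*-L\partial_\theta a^*-\e\Box a^*\big),\label{r2}\\
Lp&=2iKP\big[(iD-\gamma(b))q-\gamma(a^*)p\big],& p|_{t=0}&=\chi-\mathbb Pq|_{t=0},\label{r3}\\
\Box\underline a&=\underline{J(w)},& \underline a|_{t=0}&=\partial_t\underline a|_{t=0}=0,\label{r4}\\
XS&=-\eta(\underline a,d\phi),& S|_{t=0}&=0,\label{r5}
\end{align}
where $w=p+q$ and $b=\underline a+a^*+dS$. The conditions $Pq=0$ and $Pp=p$ need not be added. The first follows from $PQ=0$, and the second holds because \eqref{r3} gives $L(1-P)p=0$ with zero initial value.

Read from top to bottom, these five lines are an explicit recursion. This gives the counterpart of \cite[Theorem 5.4]{SM}.

\begin{theorem}\label{th1}
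Let $\phi$ be a smooth solution of \eqref{eik} on $\Omega$, and let $\chi_j(x,\theta)$, $j\ge0$, be smooth, supported in $|x|\le r$, with $\mathbb P\chi_j=\chi_j$. Then there are unique profiles $u_j$, $a_j$ on $\Omega\times\mathbb S^1$ for which \eqref{ic} holds and the ansatz \eqref{an} satisfies \eqref{res}. Moreover:
\begin{itemize}
\item[(i)] $u_0$ and $u_1$ are polarized, and $a_j^*=0$ for $j\le3$.
\item[(ii)] If $\chi$ contains only one of the harmonics $e^{\pm i\theta}$, then so does $u$, and $a^*=0$. In this case $\Aa$ has zero Cauchy data.
\item[(iii)] The principal terms $u_0=u_{0,+}e^{i\theta}+u_{0,-}e^{-i\theta}$ and $a_0=(V_0,-A_0)$ satisfy
\begin{equation}\label{trans}
\left\{
\begin{aligned}
&\big(\partial_t+\omega\cdot\nabla+\tfrac12\diverg\omega\big)u_{0,\pm}=i(A_0\cdot\omega-V_0)\,u_{0,\pm},\\
&\Box(V_0,A_0)=\big(|u_{0,+}|^2+|u_{0,-}|^2\big)(1,\omega).
\end{aligned}
\right.
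\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $j\ge0$, and suppose that all coefficients of index less than $j$ are known. Because of the factor $\e$, equations \eqref{r1} and \eqref{r2} give $q_j$ and $a_j^*$. In particular $q_0=a_0^*=0$. Hence the coefficient of $\e^{j/2}$ on the right of \eqref{r3} involves only $q_j$, $a_j^*$ and coefficients of lower index, and $p_j$ is found by integration along the rays. Now $w_j$ is known, so Kirchhoff's formula gives $\underline a_j$ from \eqref{r4}. One more integration along the rays gives $S_j$ from \eqref{r5}. Each step has exactly one solution, which is a profile, and $a_j$, $S_j$ are real. This proves existence and uniqueness.

By \eqref{r1} and \eqref{r2}, $q$ is divisible by $\e$ and $a^*$ by $\e^2$, which is (i). Assertion (ii) follows by the same induction, since $J(w)$ does not depend on $\theta$ when $w$ has a single harmonic.

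For (iii), note that $u_0=e^{iS_0}p_0$ with $Lp_0=0$, whence $Lu_0=-2i\eta(a_0,d\phi)u_0$. Differentiating $\eta(d\phi,d\phi)=1$ shows that $d\phi$ is constant along the rays, so $\Box\phi=-\lambda(\nabla\phi)\diverg\omega$. Division by $-2\lambda(\nabla\phi)$ yields the first line of \eqref{trans}. Next, if $(\alpha\cdot\xi+\beta)e=\mu e$, then anticommuting with $\alpha^k$ gives $\mu\langle e,\alpha^ke\rangle=\xi_k|e|^2$. With $(\xi,\mu)=\pm(\nabla\phi,\lambda(\nabla\phi))$, this turns the leading order of \eqref{r4} into the second line.
\end{proof}

\section{Stability of the Approximation}

For $s\in\mathbb N$ and $1\le\ell\le\infty$ let
\[
\|f\|_{s,\ell}:=\sum_{|\nu|\le s}\|(\e\partial_x)^\nu f\|_{L^\ell(\mathbb R^3)}.
\]
A function $U$ of the form \eqref{an} is $O(1)$ in all these norms. Rescaling the imbedding $H^1\subset L^4$ gives
\begin{equation}\label{sob}
\|f\|_{s-1,4}\le C\e^{-3/4}\|f\|_{s,2}.
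\end{equation}

\begin{lemma}\label{stab}
Prescribe Cauchy data for \eqref{sys}, and let $U$ be of the form \eqref{an}. Let $B$ solve $\Box B=J(U)$ with the data prescribed for $\cA$, and put $R:=(iD-\e^{-1}-\gamma(B))U$. Suppose that for some $N\ge1$ and all $s$,
\[
\|B\|_{s,\infty}=O(1),\qquad \|R\|_{s,2}+\|(\Phi-U)|_{t=0}\|_{s,2}=O(\e^N).
\]
Then for small $\e$ the solution of \eqref{sys} exists on $\Omega$, and for all $s$,
\[
\|\Phi-U\|_{s,2}+\|\cA-B\|_{s,4}=O(\e^N).
\]
\end{lemma}

\begin{proof}
The differences $v=\Phi-U$ and $g=\cA-B$ satisfy
\[
\big(iD-\e^{-1}-\gamma(B+g)\big)v=\gamma(g)U-R,\qquad \Box g=J(U+v)-J(U),
\]
and $g$ has zero Cauchy data. Fix $s\ge2$, put $Y(t):=\sup_{\tau\le t}\|v(\tau)\|_{s,2}$, and consider times $t\le T$ for which the solution exists and $Y(t)\le\e^{3/4}$. Then $\|v\|_{s-1,4}\le C$ by \eqref{sob}. Here and below, $C$ does not depend on $\e$ or $t$.

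When at most $s$ derivatives fall on a term quadratic in $v$, one of the two factors receives at most $s-1$ of them. So H\"older's inequality gives
\[
\|\Box g\|_{s,4/3}\le C\big(\|U\|_{s,4}+\|v\|_{s-1,4}\big)\|v\|_{s,2}\le CY,
\]
and $\|g(t)\|_{s,4}\le CY(t)$ by \eqref{str}.

Now apply \eqref{charge} to $(\e\partial_x)^\nu v$, $|\nu|\le s$. The commutator of $(\e\partial_x)^\nu$ with $\gamma(B+g)$ puts at most $s-1$ derivatives on $v$. Therefore
\begin{align*}
Y(t)&\le C\e^N+C\int_0^t\Big(\|B\|_{s,\infty}\|v\|_{s,2}+\|g\|_{s,4}\big(\|v\|_{s-1,4}+\|U\|_{s,4}\big)\Big)d\tau\\
&\le C\e^N+C\int_0^tY(\tau)\,d\tau .
\end{align*}
By Gronwall's lemma $Y(t)\le Ce^{CT}\e^N$, which is less than $\e^{3/4}$ for small $\e$. By continuity, the bounds on $v$ and $g$ therefore hold as long as the solution exists in $[0,T]$. For $s=2$ they keep $\Phi$ and $\cA$ bounded, so the solution exists on all of $\Omega$.
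\end{proof}

We can now prove the counterpart of \cite[Theorem 6.1]{SM}.

\begin{theorem}\label{th2}
Let $\phi$, $\chi_j$, $U$ and $\Aa$ be as in theorem \ref{th1}. Consider \eqref{md} with Cauchy data of one of the following kinds:
\begin{itemize}
\item[(A)] At $t=0$ we have $\psi^\e\sim\sqrt\e\,U$ and $\partial_t^k(V^\e,-A^\e)\sim\e\,\partial_t^k\Aa$ for $k=0,1$.
\item[(B)] At $t=0$ we have $\psi^\e=\sqrt\e\,\chi^\e(x,\phi_I/\e)$ with $\chi^\e\sim\sum\e^{j/2}\chi_j$, and $\partial_t^k(V^\e,A^\e)=0$ for $k=0,1$.
\end{itemize}
Then there is $\e^*>0$ such that for $\e<\e^*$ the problem has a unique smooth solution on $\Omega$, and this solution is compactly supported. In case {\rm(A)},
\[
\psi^\e\sim\sqrt\e\,u^\e(t,x,\phi/\e),\qquad (V^\e,-A^\e)\sim\e\,a^\e(t,x,\phi/\e)\qquad\text{in }C^\infty(\Omega).
\]
In case {\rm(B)}, for every $s$,
\[
\|\psi^\e-\sqrt\e\,U\|_{s,2}=O(\e^{3/2}),\qquad \|(V^\e,-A^\e)-\e\Aa\|_{s,4}=O(\e^2).
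\]
\end{theorem}

\begin{proof}
Let $N\ge1$ be arbitrary in case (A), and $N=1$ in case (B). Define $B$ and $R$ as in lemma \ref{stab}. By \eqref{res},
\[
\Box(B-\Aa)\sim0,\qquad R\sim-\gamma(B-\Aa)U.
\]
At $t=0$, the functions $\Phi-U$, $B-\Aa$ and $d(B-\Aa)$ are $O(\e^N)$ in every norm $\|\cdot\|_{s,\infty}$. In case (A) this is the hypothesis. In case (B) it follows from \eqref{ic} and theorem \ref{th1}(i), because $u_j|_{t=0}=\chi_j$ for $j=0,1$ and $(a^\e)^*=O(\e^2)$, while $d$ costs one power of $\e$. Now \eqref{kir} gives $\|B-\Aa\|_{s,\infty}=O(\e^N)$ on $[0,T]$. So lemma \ref{stab} applies: the solution exists on $\Omega$, and
\[
\|\Phi-U\|_{s,2}+\|\cA-\Aa\|_{s,4}=O(\e^N).
\]
This settles (B).

In case (A), $N$ and $s$ are arbitrary. By Sobolev's imbedding, all $x$-derivatives of $\Phi-U$ and $\cA-\Aa$ are then uniformly $O(\e^n)$ for every $n$. Subtracting \eqref{res} from \eqref{sys} expresses $\partial_t(\Phi-U)$ and $\partial_t^2(\cA-\Aa)$ through these quantities, and $\partial_t(\cA-\Aa)$ follows by integration. Repeated differentiation gives the same bounds for all time derivatives, since each step loses only a fixed power of $\e$.
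\end{proof}

\begin{remark}\label{elem}
Case (A) does not depend on the theorem of Strichartz and Littman. For $N\ge2$ one can prove lemma \ref{stab} under the bootstrap assumption $Y\le\e^{3/2}$, measuring $g$ in $\|\cdot\|_{s,2}$. The trivial bound $\|M_tf\|_{L^2}\le\|f\|_{L^2}$ and the algebra inequality $\|f_1f_2\|_{s,2}\le C\e^{-3/2}\|f_1\|_{s,2}\|f_2\|_{s,2}$, $s\ge2$, show in turn that $\Box g$, $g$ and $\gamma(g)(U+v)$ have norm at most $CY$. Gronwall's lemma applies as before.
\end{remark}

\begin{remark}
Suppose that, for some data of kind (B), an approximate solution $\sqrt\e\,U$ as asserted in \cite[Theorem 5.4]{SM} does exist. In our notation this means $R\sim0$ and $U=\Phi$ at $t=0$. Then $\|B\|_{s,\infty}=O(1)$ by \eqref{kir}, and the proof of case (A), with $B$ in place of $\Aa$, gives $\Phi\sim U$. In particular, $U$ is unique up to $\sim0$. Thus \cite[Theorem 6.1]{SM} holds, with no change of the data, whenever the approximate solution to which it refers exists.
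\end{remark}

\section{Further Results on the Initial Data}

It remains to show that data of kind (B) do not in general lead to a complete expansion. Take
\[
\phi=\tfrac34x_3-\tfrac54t,\qquad e_+=(3,0,1,0)^\top,\qquad e_-=(1,0,3,0)^\top,
\]
and a real function $h\in C_0^\infty(\mathbb R^3)$, $h\not\equiv0$. Since $(\pm\frac34\alpha^3+\beta)e_\pm=\pm\frac54e_\pm$, the functions $he_\pm e^{\pm i\theta}$ are polarized.

\begin{proposition}\label{cex}
Let $T>0$, let $U$ be of the form \eqref{an}, and let $B$ solve $\Box B=J(U)$ with zero Cauchy data. Suppose that
\begin{equation}\label{lit}
(iD-\e^{-1})U\sim\gamma(B)U\quad\text{on }\Omega.
\end{equation}
Then neither of the following can hold at $t=0$:
\[
{\rm(a)}\quad U=he_+e^{i\phi_I/\e},\qquad\qquad {\rm(b)}\quad u_0=h\big(e_+e^{i\theta}+e_-e^{-i\theta}\big).
\]
\end{proposition}

\begin{proof}
The left side of \eqref{lit} is $f^\e(t,x,\phi/\e)$ with $f^\e=iDu^\e-\e^{-1}\cE u^\e$. The right side is bounded, by \eqref{kir}. So \eqref{id} gives $\cE u_0=\cE u_1=0$, and $f^\e\sim\sum_{j\ge0}\e^{j/2}f_j$ with $f_0=iDu_0-\cE u_2$.

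At $t=0$ we have $B=\partial_tB=0$, $\partial_t^2B=J(U)$ and $\partial_t^3B=\partial_tJ(U)$. Differentiate \eqref{lit} up to three times in $t$, which on profiles means applying $\partial_t-\frac5{4\e}\partial_\theta$. Then set $t=0$ and use \eqref{id} with $\varphi=\phi_I$. The derivatives of order $0$, $1$, $2$ give in turn
\begin{equation}\label{c1}
f^\e\sim0,\qquad \partial_tf^\e\sim0,\qquad \partial_t^2f^\e\sim\gamma(J(u^\e))u^\e\qquad\text{at }t=0.
\end{equation}
With $J_0:=J(u_0)$, the terms of order $\e^{-1}$ in the third derivative then give $3\partial_\theta(\gamma(J_0)u_0)=\gamma(\partial_\theta J_0)u_0+3\gamma(J_0)\partial_\theta u_0$, that is,
\begin{equation}\label{c2}
\gamma(\partial_\theta J_0)u_0=0\qquad\text{at }t=0.
\end{equation}

In case (a), \eqref{id} shows that $u_0=he_+e^{i\theta}$ and $u_2=0$ at $t=0$. By \eqref{c1} we have $Du_0=0$ there, so $\partial_tu_0=-(\alpha\cdot\nabla h)e_+e^{i\theta}$. Since $K$ is constant, $\partial_tu_0$ is polarized. Hence $(\alpha\cdot\nabla h)e_+$ lies in the range of $\Pi_+(\nabla\phi)$, which is spanned by $e_+$ and $(0,3,0,-1)^\top$. For a vector in this space, the upper pair of components has three times the length of the lower pair. For $(\alpha\cdot\nabla h)e_+$ these lengths are $|\nabla h|$ and $3|\nabla h|$. Thus $\nabla h\equiv0$, a contradiction.

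In case (b) we compute
\[
J_0=h^2\big(20+12\cos2\theta,\,0,\,0,\,-12-20\cos2\theta\big),\qquad
\partial_\theta J_0=-8h^2\sin2\theta\,(3,0,0,-5).
\]
Where $h\sin2\theta\ne0$, the matrix $\gamma(\partial_\theta J_0)$ is invertible by \eqref{cl}, and $u_0\ne0$. This contradicts \eqref{c2}.
\end{proof}

The datum (a) satisfies the hypotheses of \cite[Theorem 5.4]{SM} literally, with $\chi_0=he_+e^{i\theta}$ and $\chi_j=0$ for $j\ge1$. Taking the other phase $\frac34x_3+\frac54t$, as is done there, does not help, because then already $\cE u_0=0$ fails. So the spinor data have to be prepared. Example (b) puts no restriction on the higher terms $u_j$. It shows that, when electrons and positrons overlap, preparing the spinor need not be enough, and the data of the potentials have to be prepared too. These are exactly the two adjustments made in case (A) of theorem \ref{th2}.

\end{document}
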